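\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\tww}{\operatorname{tww}}
\newcommand{\dw}{\vec{\omega}}

\begin{document}

\title{Near-optimal orderings of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{clique number} of a digraph is the least clique number of its graph of backward arcs, over all orderings of its vertices. Aboulker, Aubian, Charbit and Lopes conjectured that every tournament has one ordering that is nearly optimal both for clique number and for twin-width. We prove this conjecture by adapting the bag-chains that Harutyunyan, Le, Newman and Thomass\'e introduced to color dense digraphs. We also show that such an ordering can be computed in polynomial time when the clique number is bounded, and we disprove the stronger conjecture that it can be read off a binary search tree.
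\end{abstract}

\section{Introduction}\label{sec:intro}

All digraphs here are finite and loopless, with at most one arc between any two vertices; a \emph{tournament} has exactly one. Let $\prec$ be an ordering of the vertices of a digraph $D$. An arc $uv$ is \emph{backward} if $v\prec u$, and the \emph{backedge graph} $D^\prec$ is the undirected graph formed by the backward arcs. The \emph{clique number} $\dw(D)$ is the minimum of $\omega(D^\prec)$ over all orderings. This invariant goes back to Kim \cite{Kim} and to Nguyen, Scott and Seymour \cite{NSS}, and was studied systematically by Aboulker, Aubian, Charbit and Lopes \cite{AACL}. It bounds from below the number of acyclic sets needed to cover $D$, just as the clique number of a graph bounds its chromatic number.

Twin-width \cite{TW1} gives a second way to judge an ordering. We write $\tww(T)$ for the twin-width of a tournament $T$, and $\tww(T,\prec)$ for that of $T$ with $\prec$ added as a relation. Some ordering satisfies $\tww(T,\prec)=\tww(T)$, but it need not resemble the orderings that attain $\dw(T)$. Conjecture 3.14 of \cite{AACL} says that the two goals are compatible.

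\begin{conjecture}\label{conj:main}
There is a function $f$ such that every tournament $T$ has an ordering $\prec$ with
\[
\omega(T^\prec)\le f(\dw(T))\qquad\text{and}\qquad \tww(T,\prec)\le f(\tww(T)).
\]
\end{conjecture}

One consequence of the conjecture is that a tournament of bounded twin-width and bounded clique number can be covered by boundedly many transitive sets. This consequence was recently proved by Tang and Zhang \cite{TZ} and, independently, by Aubian and Coulomb \cite{AC}. The closest result to the conjecture itself is the following.

\begin{theorem}[\cite{TZ}]\label{thm:TZ}
For all $t$ and $k$, if $\tww(T)\le t$ and $\omega(T^\prec)\le k$, then both $\tww(T,\prec)$ and the chromatic number of $T^\prec$ are bounded by a function of $t$ and $k$.
\end{theorem}

Tang and Zhang point out that this leaves Conjecture \ref{conj:main} open, because their bound on $\tww(T,\prec)$ depends on $k$. They also ask for an algorithm that produces useful orderings. Our main result settles both questions.

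\begin{theorem}\label{thm:main}
Conjecture \ref{conj:main} is true. Moreover, for every fixed $k$, an ordering satisfying both bounds can be computed in polynomial time for tournaments with $\dw(T)\le k$.
\end{theorem}

The difficult case is that of small twin-width and large clique number. Theorem \ref{thm:TZ} then supplies a partition into transitive sets, and we have to interleave these sets without paying for their number in the twin-width. The next theorem does this.

\begin{theorem}\label{thm:colored}
There are functions $t^*$ and $h$ with the following property. Let $T$ be a tournament, given with an ordering $\lhd$ such that $\tww(T,\lhd)\le t$ and with a partition into at most $c$ transitive sets. Then $T$ has an ordering $\prec$ with
\[
\omega(T^\prec)\le h(t,c)\qquad\text{and}\qquad\tww(T,\prec)\le t^*(t).
\]
For fixed $t$ and $c$, this ordering can be computed in polynomial time.
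\end{theorem}

For the algorithmic half of Theorem \ref{thm:main} we must first find some ordering with small clique number. Deciding whether $\dw(T)\le k$ is NP-complete for each $k\ge3$ \cite{AC}. Crew, Fan, Koerts, Moore and Spirkl \cite{Crew} proved that large clique number in a tournament is witnessed by a subtournament of bounded size. This gives an approximate test, but not an ordering. Aubian and Coulomb \cite{AC} compute an ordering of clique number at most $100$ when $\dw(T)\le2$. We treat every $k$, and also digraphs whose underlying graph has bounded independence number $\alpha(D)$.

\begin{theorem}\label{thm:algo}
Fix $k,\alpha\ge1$, and let $\gamma=\binom{k+\alpha}{k}$ and $F(k,\alpha)=(24\gamma^24^k)^{\alpha+4^k}$. There is a polynomial-time algorithm that, given a digraph $D$ with $\alpha(D)\le\alpha$, either returns an ordering $\prec$ with $\omega(D^\prec)\le F(k,\alpha)$ or correctly reports that $\dw(D)>k$.
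\end{theorem}

A different route to Conjecture \ref{conj:main} was proposed in \cite{AACL}. A \emph{BST-ordering} of a tournament is obtained by choosing a \emph{pivot} $v$, putting its in-neighbors before it and its out-neighbors after it, and ordering both sides recursively. Geniet and Thomass\'e \cite{GT} proved that there is a function $g$ with $\tww(T,\prec)\le g(\tww(T))$ for every BST-ordering $\prec$. Conjecture 3.17 of \cite{AACL} asserts that some BST-ordering has clique number bounded in terms of $\dw(T)$. This is false.

\begin{theorem}\label{thm:bst}
For every $k$ there is a tournament $T$ with $\dw(T)\le2$ such that $\omega(T^\prec)\ge k$ for every BST-ordering $\prec$ of $T$.
\end{theorem}

Our replacement for the single pivot comes from the work of Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT} on coloring dense digraphs. They take a longest chain of \emph{bags}, which are sets of large chromatic number, and sort the other vertices into \emph{zones} by how they attach to the chain. Maximality of the chain then forces every zone to be simple. We follow this plan, but measure a set by the number of pivots needed to cut it into pieces that each miss a color. A bag then behaves like a pivot that makes no mistakes outside the bag.

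Section \ref{sec:construction} builds the ordering for Theorem \ref{thm:colored}, and Section \ref{sec:tww} bounds its twin-width. We prove Theorem \ref{thm:algo} in Section \ref{sec:dense} and deduce Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:bst} contains the counterexample of Theorem \ref{thm:bst}.

\subsection{Notation and remarks}

When $uv$ is an arc we say that $u$ \emph{sees} $v$; no vertex sees itself. The sets $N^+(v)$, $N^-(v)$ and $N^o(v)$ consist of the out-neighbors, the in-neighbors and the non-neighbors of $v$, and none of them contains $v$. We write $X\Rightarrow Y$ if each vertex of $X$ sees each vertex of $Y$, and $X\prec Y$ if each vertex of $X$ precedes each vertex of $Y$. An \emph{interval} of a transitive tournament is an interval of its ordering without backward arcs.

In a finite set equipped with binary relations, two disjoint subsets $A,B$ are \emph{in conflict} if some relation is not constant on $A\times B$ or on $B\times A$. A \emph{contraction sequence} starts from the partition into singletons and merges two parts at a time until one is left. Its \emph{width} is the largest number of parts ever in conflict with a single part, and the \emph{twin-width} is the least possible width. The structures $(T,\prec)$ and $(T^\prec,\prec)$ have the same conflicts, and hence the same twin-width.

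We need two general theorems. An \emph{$r$-grid} of $(T,\prec)$ consists of $2r$ pairwise disjoint intervals $R_1\prec\dots\prec R_r$ and $C_1\prec\dots\prec C_r$ such that, for all $a$ and $b$, the vertices of $R_a$ have at least $r$ distinct out-neighborhoods in $C_b$.

\begin{theorem}[\cite{TW4}]\label{thm:grid}
There is a nondecreasing function $\phi$ such that the following hold for every tournament $T$ and ordering $\prec$. If $(T,\prec)$ has no $r$-grid, then $\tww(T,\prec)\le\phi(r)$. If $\tww(T,\prec)\le t$, then $(T,\prec)$ has no $\phi(t)$-grid.
\end{theorem}

In \cite{TW4} this is stated for high-rank divisions of the adjacency matrix. The two forms are equivalent. A grid extends to a division; a $0/1$ matrix with many distinct columns has many distinct rows; and keeping the first half of one family of intervals and the last half of the other, in the appropriate way, makes the families disjoint.

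\begin{theorem}[\cite{TW1}]\label{thm:FO}
Fix first-order formulas that define a subset and some binary relations on it, in a language with finitely many binary relations and unary predicates. For every $t$ there is $t'$ such that, in any binary structure of twin-width at most $t$ and for any choice of the unary predicates, the structure defined by the formulas has twin-width at most $t'$.
\end{theorem}

\section{From colorings to orderings}\label{sec:construction}

In this section and the next, $T$, $\lhd$ and $t$ are as in Theorem \ref{thm:colored}, and $V=V(T)$. We call the given transitive sets \emph{colors}. We start with a consequence of bounded VC-dimension; the argument is the one used for sample compression by Moran and Yehudayoff \cite{MY}.

\begin{lemma}\label{lem:majority}
There is $q_0$, depending only on $t$, with the following property. Let $B\subseteq V$ be nonempty, and let $\mathcal W$ be a family of sets of the form $N^+(v)\cap B$ or $N^-(v)\cap B$. Then either $B$ is the union of at most $q_0$ members of $\mathcal W$, or there is a nonempty multiset $Q$ of at most $q_0$ vertices of $B$ such that every member of $\mathcal W$ contains less than half of $Q$.
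\end{lemma}

\begin{proof}
We may assume that $\mathcal W\ne\emptyset$. Bipartite graphs have unbounded twin-width. So by Theorem \ref{thm:FO} there is a bipartite graph, depending only on $t$, that never occurs as the set of arcs from one subset of $V$ to a disjoint one. It follows that $\mathcal W$ and its dual set system have VC-dimension bounded in terms of $t$. By the Vapnik--Chervonenkis theorem \cite{VC}, for any probability distribution on the ground set of either system, there is a nonempty multiset of at most $q_0(t)$ elements that approximates the probability of every set within $1/7$.

By the minimax theorem, either some distribution on $B$ gives every member of $\mathcal W$ probability at most $1/3$, or some distribution on $\mathcal W$ covers every vertex of $B$ with probability at least $1/3$. In the first case an approximating multiset is the required $Q$, as $1/3+1/7<1/2$. In the second case an approximating multiset covers $B$, as $1/3-1/7>0$.
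\end{proof}

Fix an integer $q\ge q_0$. It will be chosen in Section \ref{sec:tww}, as a function of $t$ alone.

The ordering is built recursively, and we now describe one step. Let $X\subseteq V$ with $|X|\ge2$. Let $X^1,\dots,X^c$ be the nonempty intersections of $X$ with the colors, so that for now $c$ counts only the colors present in $X$. A \emph{transversal} is a set with exactly one vertex in each $X^i$. A vertex $p$ \emph{splits} a transversal $U$ if $U\not\subseteq N^+(p)$ and $U\not\subseteq N^-(p)$; in particular, every vertex of $U$ splits $U$. For $Y\subseteq X$, let $\mu(Y)$ be the least size of a set $S\subseteq X$ such that every transversal contained in $Y$ is split by some vertex of $S$. The following properties are immediate.
\begin{itemize}
\item The function $\mu$ is monotone, and $\mu(Y)=0$ if $Y$ misses some $X^i$.
\item Adding a vertex to $Y$ increases $\mu(Y)$ by at most one.
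\item If $Y'$ and $Y''$ agree outside one color, then $\mu(Y'\cup Y'')\le\mu(Y')+\mu(Y'')$.
\end{itemize}

A \emph{box} is a set $B\subseteq X$ that meets every $X^i$ in a nonempty interval of $X^i$. A vertex $v\in X^i\setminus B$ is \emph{before} $B$ if it sees all of $B\cap X^i$, and \emph{after} $B$ otherwise. We would like $v$ to see all of $B$ in the first case and none of $B$ in the second. Accordingly, the \emph{error set} of $v$ in $B$ is $N^-(v)\cap B$ if $v$ is before $B$, and $N^+(v)\cap B$ if $v$ is after $B$. A \emph{bag} is a box $B$ with $\mu(B)>q$.

\begin{claim}\label{cl:errors}
A bag $B$ is not covered by the error sets of $q$ or fewer vertices of $X\setminus B$.
\end{claim}

\begin{proof}
Suppose that the error sets of the vertices in $S$ cover $B$, and let $U\subseteq B$ be a transversal. Some $x\in U$ lies in the error set of some $v\in S$. Let $y$ be the vertex of $U$ with the color of $v$. If $v$ is before $B$, then $x$ sees $v$ and $v$ sees $y$. If $v$ is after $B$, then both arcs are reversed. In either case $v$ splits $U$. Hence $|S|\ge\mu(B)>q$.
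\end{proof}

By Lemma \ref{lem:majority}, for each bag $B$ we can therefore fix a nonempty multiset $Q(B)$ of at most $q$ vertices of $B$ such that every error set contains less than half of it. A vertex of $X$ \emph{passes} $B$ if it is seen by more than half of $Q(B)$, and \emph{fails} $B$ otherwise. Every vertex before $B$ fails $B$, and every vertex after $B$ passes $B$. We will often use the following observation.
\begin{equation}\label{eq:pass}
\text{If $y$ passes $B$ and $x$ fails $B$, then some $p\in Q(B)$ sees $y$ and does not see $x$.}
\end{equation}

A \emph{bag-chain} is a sequence of disjoint bags $B_1,\dots,B_m$ such that every vertex of $B_i$ is before $B_j$ whenever $i<j$.

\begin{claim}\label{cl:comparable}
Any family of pairwise disjoint bags can be arranged into a bag-chain.
\end{claim}

\begin{proof}
Let $B,B'$ be disjoint bags. Suppose that $B'$ is before $B$ in one color and after $B$ in another. Then every transversal contained in $B'$ has a vertex that fails $B$ and a vertex that passes $B$. By \eqref{eq:pass} it is split by a vertex of $Q(B)$. So $\mu(B')\le q$, a contradiction. Hence all colors order the bags in the same way.
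\end{proof}

\begin{claim}\label{cl:halving}
Let $a\ge1$ be an integer. Every box with $\mu\ge2^ca$ contains two disjoint boxes with $\mu\ge a$.
\end{claim}

\begin{proof}
Start with two copies $B,B'$ of the box, and make them disjoint one color at a time. When we reach color $i$, both have $\mu\ge2b$, where $b=2^{c-i}a$, and they meet $X^i$ in the same interval $I$. For $J\subseteq I$, let $B[J]$ and $B'[J]$ be obtained by replacing $I$ with $J$.

Let $J$ be the shortest initial segment of $I$ for which one of these two sets has $\mu\ge b$, say $B[J]$. Then $J\ne\emptyset$, and $\mu(B'[J])\le b$ by the minimality of $J$. Hence $\mu(B'[I\setminus J])\ge b$. We continue with the boxes $B[J]$ and $B'[I\setminus J]$.
\end{proof}

Let $B_1,\dots,B_m$ be a longest bag-chain of $X$, possibly with $m=0$. A vertex that passes $B_{j+1}$ is not before $B_{j+1}$, so it is after $B_j$ and passes $B_j$. Thus $X$ is partitioned into \emph{zones} $Z_0,\dots,Z_m$, where $Z_j$ consists of the vertices that pass exactly $B_1,\dots,B_j$. Some zones may be empty. Below, any condition or term involving $B_0$ or $B_{m+1}$ is to be omitted. By definition,
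\begin{equation}\label{eq:zone}
\text{no vertex of $Z_j$ is before $B_j$ or after $B_{j+1}$.}
\end{equation}

\begin{claim}\label{cl:zone}
Every zone satisfies $\mu(Z_j)<4^c(q+1)$.
\end{claim}

\begin{proof}
The vertices of $X$ that are neither before $B_j$ nor after $B_{j+1}$ form a box containing $Z_j$. If this box had $\mu\ge4^c(q+1)$, then two rounds of Claim \ref{cl:halving} would give four disjoint bags inside it. By Claim \ref{cl:comparable} we could put them in place of $B_j$ and $B_{j+1}$, and obtain a longer bag-chain.
\end{proof}

Choose a set $S_j\subseteq X$ attaining $\mu(Z_j)$, and define the set of \emph{pivots} of $Z_j$ to be
\[
P_j=S_j\cup Q(B_j)\cup Q(B_{j+1}).
\]
Its size is at most $\kappa(c):=4^c(q+1)+2q$. Let $\sigma_p(x)$ be $0$ if $x$ sees $p$, be $1$ if $x=p$, and be $2$ if $p$ sees $x$. The \emph{signature} of $x\in Z_j$ is the sequence $(\sigma_p(x):p\in P_j)$, with the pivots listed according to $\lhd$. The classes of $Z_j$ with equal signature are its \emph{cells}. A cell with two or more vertices contains no pivot of its zone and is contained in $N^+(p)$ or in $N^-(p)$ for each $p\in P_j$. It therefore contains no transversal, which means that it misses one of the colors present in $X$.

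We order the cells of $X$ first by the index of their zone, and then lexicographically by signature. This completes one step. Starting from $X=V$ and repeating the step in every cell with at least two vertices, we obtain an ordering $\prec$ of $V$. The sets met in the recursion, including $V$ and the final singletons, are called \emph{nodes}, and the cells of a node are its \emph{children}. Every node and every zone is an interval of $\prec$.

\begin{lemma}\label{lem:clique}
If there are at most $c$ colors, then $\omega(T^\prec)\le c\prod_{i=1}^c\big(2\cdot3^{\kappa(i)}\big)$.
\end{lemma}

\begin{proof}
Let $X$ be a node in which $i$ colors are present. Suppose that $x\in Z_j$ and $y\in Z_{j'}$ have the same color and $j'\ge j+2$. By \eqref{eq:zone}, $x$ is not after $B_{j+1}$ and $y$ is not before $B_{j'}$, so $x$ sees $y$. Thus a monochromatic clique of $T^\prec$ inside $X$ meets at most two zones, and hence at most $2\cdot3^{\kappa(i)}$ cells. Each cell is a singleton or has fewer colors than $X$. By induction, monochromatic cliques have size at most the stated product, and the lemma follows.
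\end{proof}

The ordering $\prec$ retains the following feature of a binary search tree.

\begin{lemma}\label{lem:search}
Let $Y\subsetneq X$ be nodes with $|Y|\ge2$, and let $x\in X\setminus Y$.
\begin{enumerate}[label=(\alph*)]
\item If $x\prec Y$, then some $p\in X$ satisfies $p\Rightarrow Y$ and does not see $x$.
\item If $Y\prec x$, then some $p\in X$ satisfies $Y\Rightarrow p$ and is not seen by $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $X$ by the smallest node containing $Y\cup\{x\}$, and $Y$ by the child of this node that contains $Y$. So we may assume that $Y$ is a cell of a zone $Z_j$ of $X$. For each $p\in P_j$, the function $\sigma_p$ is constant on $Y$, with value $0$ or $2$.

If $x\in Z_j$, take the first pivot at which the signatures of $x$ and $Y$ differ. If $x$ is in an earlier zone, then $x$ fails $B_j$ while the vertices of $Y$ pass it, and \eqref{eq:pass} gives a suitable $p\in Q(B_j)$. If $x$ is in a later zone, then $x$ passes $B_{j+1}$ while the vertices of $Y$ fail it. Now \eqref{eq:pass} gives $p\in Q(B_{j+1})$ that sees $x$ and does not see some vertex of $Y$. Then $Y\Rightarrow p$, as required.
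\end{proof}

\section{Proof of Theorem \ref{thm:colored}}\label{sec:tww}

The depth of the recursion and the number of pivots both grow with the number of colors, and we have to show that neither affects the twin-width. The idea, modeled on the treatment of BST-orderings in \cite{GT}, is as follows. Among many intervals of $\prec$, a large subfamily is separated in one uniform way: by cells, by bags, or along a branch of the recursion. In each case the order of the subfamily can be recovered from $(T,\lhd)$ by a fixed formula. A large grid of $(T,\prec)$ would then contradict Theorem \ref{thm:FO}.

\begin{lemma}\label{lem:extract}
For every $n\ge2$ there is $N\ge n$, depending only on $n$, such that any $N$ disjoint nonempty intervals of $\prec$ include intervals $J_1\prec\dots\prec J_n$ for which one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item All $J_a$ lie in one zone of a node, and no cell of this zone meets two of them.
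\item All $J_a$ lie in one node $X$, and for each $e<n$ there is a bag of $X$ such that the vertices of $J_1,\dots,J_e$ are before it and those of $J_{e+1},\dots,J_n$ are after it.
\item There are nodes $V=X_0\supset X_1\supset\dots\supset X_n$ with $|X_n|\ge2$ such that $J_a\subseteq X_{a-1}$ and $J_a\prec X_a$ for every $a$.
\item The same as (iii), with $\prec$ and the numbering of the intervals reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no choice of intervals satisfies (i) or (ii). The \emph{weight} of a node is the number of given intervals that it contains. Let $X$ be a node of weight $w$ with $|X|\ge2$, and let $u$ be the largest weight of a child of $X$. We first show that
\begin{equation}\label{eq:weight}
u\ge \frac{w}{3n(n+1)}-2.
\end{equation}

List the intervals contained in $X$ in order, and keep every $(u+2)$th one, starting with the first. No child meets two kept intervals, since it would contain the $u+1$ intervals between them. As (i) fails, a zone contains at most $n-1$ kept intervals, and so meets at most $n+1$ of them.

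Among the kept intervals, select every $3(n+1)$th one, again starting with the first. Let $J\prec J'$ be consecutive selected intervals. Let $Z_j$ be the last zone meeting $J$, and $Z_{j'}$ the first zone meeting $J'$. The zones $Z_j,\dots,Z_{j'}$ together meet at least $3(n+1)+1$ kept intervals, so $j'\ge j+3$. By \eqref{eq:zone}, all vertices of $Z_0,\dots,Z_j$ are before $B_{j+2}$, and all vertices of $Z_{j'},\dots,Z_m$ are after it. As (ii) fails, fewer than $n$ intervals are selected. This proves \eqref{eq:weight}.

Now descend from $V$, always moving to a child of largest weight. The descent ends at a singleton, whose weight is at most one. Mark $V$, and then repeatedly mark the first node whose weight is at least $3$ less than that of the previous marked node. By \eqref{eq:weight}, a marked node of weight $w\ge4$ is followed by one of weight at least $(w-2)/(3n(n+1))-2$. So if $N$ is large enough, the first $2n+1$ marked nodes exist and have weight at least $4$.

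Let $X\supset X'$ be consecutive among these nodes. At least three given intervals are contained in $X$ but not in $X'$, and at most two of them meet $X'$. Hence one of them lies entirely to the left or entirely to the right of $X'$. The same side occurs for at least $n$ of the $2n$ consecutive pairs, which gives (iii) or (iv).
\end{proof}

Consider the following first-order formulas. They use only the arcs, the ordering $\lhd$, and a unary predicate $P$.
\begin{itemize}
\item $\psi_1(x,y)$: the $\lhd$-first $p\in P$ with $\sigma_p(x)\ne\sigma_p(y)$ exists and has $\sigma_p(x)<\sigma_p(y)$.
\item $\psi_2(x,y)$: some $p\in P$ is seen by $x$ and sees $y$.
\item $\psi_3(x,y)$: some $p\in P$ does not see $x$, and sees every $p'\in P$ that does not see $y$.
\item $\psi_4(x,y)$: the formula $\psi_3(y,x)$, evaluated with all arcs reversed.
\end{itemize}

\begin{lemma}\label{lem:read}
Let $J_1,\dots,J_n$ be as in Lemma \ref{lem:extract}, and let $J'_a\subseteq J_a$ be subsets of total size at most $q$. There are $P\subseteq V$ and $\psi\in\{\psi_1,\dots,\psi_4\}$ such that, for all $a\ne b$, $x\in J'_a$ and $y\in J'_b$, the formula $\psi(x,y)$ holds if and only if $a<b$.
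\end{lemma}

\begin{proof}
In case (i), take $\psi_1$ and let $P$ be the set of pivots of the zone.

In case (ii), Claim \ref{cl:errors} gives for each $e<n$ a vertex $p_e$ of the corresponding bag that avoids the error sets of all vertices in $\bigcup_aJ'_a$. Then $J'_a\Rightarrow p_e$ for $a\le e$, and $p_e\Rightarrow J'_b$ for $b>e$. Take $\psi_2$ and $P=\{p_1,\dots,p_{n-1}\}$.

In case (iii), let $A_a=\{p\in X_{a-1}:p\Rightarrow X_a\}$ and $P=\bigcup_aA_a$. For $a<b$, both $A_b$ and $J_b$ are contained in $X_a$, so $A_a\Rightarrow A_b\cup J_b$. Write $\pi(x)$ for the set of vertices of $P$ that do not see $x$. If $x\in J_a$, then $\pi(x)\subseteq A_a\cup\dots\cup A_n$, and $\pi(x)$ meets $A_a$ by Lemma \ref{lem:search}(a). Now let $x\in J_a$ and $y\in J_b$. If $a<b$, any vertex of $\pi(x)\cap A_a$ sees all of $\pi(y)$, so $\psi_3(x,y)$ holds. If $a>b$, any vertex of $\pi(y)\cap A_b$ sees all of $\pi(x)$, so $\psi_3(x,y)$ fails.

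Case (iv) is the mirror image of case (iii), and uses Lemma \ref{lem:search}(b) and $\psi_4$.
\end{proof}

The formula in Lemma \ref{lem:read} says nothing about pairs within one set $J'_a$, but this is easy to repair when the sets are nonempty. Add predicates for the union of the $J'_a$ with $a$ odd and for the union of those with $a$ even. Two vertices $x,y$ lie in different sets exactly when their parities differ, or when some $z$ of the opposite parity satisfies $\psi(x,z)\wedge\psi(z,y)$ or $\psi(y,z)\wedge\psi(z,x)$. Comparing by $\psi$ across sets and by $\lhd$ within a set, we define a linear ordering of $\bigcup_aJ'_a$ in which $J'_1,\dots,J'_n$ are consecutive intervals. Only four formulas arise in this way, and they do not depend on $n$, $q$ or the number of colors.

\begin{proof}[Proof of Theorem \ref{thm:colored}]
We fix the constants first. Given two disjoint marked sets, each with three predicates as above, we can order each set by one of the four formulas, place the first set before the second, and keep the arcs of $T$ on their union. This gives sixteen ways to define a structure from $(T,\lhd)$. By Theorem \ref{thm:FO}, all structures so defined have twin-width at most some $t'$ that depends only on $t$. Put
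\[
n=\max(2,\phi(t'))\qquad\text{and}\qquad q=\max(q_0,n^4),
\]
and let $N$ be given by Lemma \ref{lem:extract}. These numbers depend only on $t$. Let $\prec$ be the ordering of Section \ref{sec:construction} for this $q$. Lemma \ref{lem:clique} gives the bound $h(t,c)$.

Suppose that $(T,\prec)$ has an $N$-grid. Apply Lemma \ref{lem:extract} to each of its two families, obtaining $R_1\prec\dots\prec R_n$ and $C_1\prec\dots\prec C_n$. For each pair $(a,b)$, choose $n$ vertices of $R_a$ with distinct out-neighborhoods in $C_b$, and at most $n^2$ vertices of $C_b$ that distinguish them. Let $R'_a\subseteq R_a$ and $C'_b\subseteq C_b$ collect all chosen vertices. These sets are nonempty, and each of the two families has total size at most $n^4\le q$.

By Lemma \ref{lem:read} and the remark after it, one of the sixteen definitions produces an ordered tournament in which $R'_1,\dots,R'_n,C'_1,\dots,C'_n$ are consecutive intervals. They form an $n$-grid, although the twin-width is at most $t'$. This contradicts Theorem \ref{thm:grid}. Hence $(T,\prec)$ has no $N$-grid, and $\tww(T,\prec)\le t^*(t):=\phi(N)$.

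Finally, fix $t$ and $c$. There are at most $2|V|$ nodes, each with at most $|V|^{2c}$ boxes. Exhaustive search over sets of bounded size identifies the bags, the multisets $Q(B)$ and the sets $S_j$. A longest bag-chain is a longest path in an acyclic digraph on the bags. So $\prec$ can be computed in polynomial time.
\end{proof}

\section{Ordering dense digraphs}\label{sec:dense}

We now prove Theorem \ref{thm:algo}. We use the induction by which \cite{HLNT} extends the mountains of Berger et al.\ \cite{BCC} to dense digraphs. In it, non-neighborhoods are simpler because their independence number drops, and neighborhoods along thick arcs are simpler because their thick cliques shrink. We combine this with a layering along shortest paths, in the spirit of Klingelhoefer and Newman \cite{KN}.

The definitions are by induction on $r$. A digraph \emph{contains a $1$-mountain} if it is nonempty. An arc $uv$ is \emph{$r$-thick} if the subdigraph induced on $N^+(v)\cap N^-(u)$ contains an $r$-mountain. An \emph{$(r,s)$-clique} is a set of $s$ vertices pairwise joined by $r$-thick arcs. A digraph \emph{contains an $(r+1)$-mountain} if it has an $(r,r+1)$-clique. For a set $X$ of vertices, these notions refer to $D[X]$. They are preserved when $X$ is enlarged, and for fixed $r$ and $s$ they can be tested in polynomial time.

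The first lemma is due to Crew et al.\ \cite{Crew} for tournaments. We include their argument, which applies to all digraphs.

\begin{lemma}\label{lem:mountain}
If $D$ contains a $2^k$-mountain, then $\dw(D)>k$.
\end{lemma}

\begin{proof}
We first show by induction on $a+b$ that if $A\cup B$ contains an $(a+b-1)$-mountain, then $A$ contains an $a$-mountain or $B$ contains a $b$-mountain. This is clear if $a=1$ or $b=1$. Otherwise take an $(a+b-2,a+b-1)$-clique of $A\cup B$. By symmetry we may assume that $b$ of its vertices are in $B$. If $A$ contains no $a$-mountain, then by induction all arcs among these $b$ vertices are $(b-1)$-thick in $D[B]$. So $B$ contains a $b$-mountain.

We now prove the lemma by induction on $k$, the case $k=0$ being trivial. Fix an ordering $\prec$ and a $(2^k-1,2^k)$-clique. If all its arcs are backward, then $\omega(D^\prec)\ge2^k>k$. Otherwise it has an arc $uv$ with $u\prec v$. Divide $N^+(v)\cap N^-(u)$ into the vertices preceding $v$ and those following $v$. In $D^\prec$, the first part is complete to $v$ and the second is complete to $u$. One part contains a $2^{k-1}$-mountain, and hence a clique of $D^\prec$ of size $k$. So $\omega(D^\prec)>k$.
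\end{proof}

A set $S\subseteq X$ \emph{dominates} $X$ if every vertex of $X\setminus S$ is seen by a vertex of $S$. It \emph{absorbs} $X$ if every vertex of $X\setminus S$ sees a vertex of $S$. The next observation appears in \cite{NSS} for tournaments.

\begin{lemma}\label{lem:dom}
If $\dw(D)\le k$ and $\alpha(D)\le\alpha$, then every $X\subseteq V(D)$ has a dominating set and an absorbing set, each of size at most $\gamma=\binom{k+\alpha}{k}$.
\end{lemma}

\begin{proof}
Scan $X$ along an optimal ordering, and add a vertex to $S$ whenever no vertex already in $S$ sees it. Then $S$ dominates $X$ and all arcs inside $S$ are backward. So the underlying graph of $D[S]$ has clique number at most $k$ and independence number at most $\alpha$. The Erd\H{o}s--Szekeres bound on Ramsey numbers gives $|S|\le\gamma$. For absorbing sets, reverse all arcs.
\end{proof}

\begin{lemma}\label{lem:step}
Fix $r,s,\gamma\ge1$. Let $D$ be a digraph with no $(r,s+1)$-clique in which every set of vertices has a dominating set and an absorbing set of size at most $\gamma$. In polynomial time one can find a sequence of sets partitioning $V(D)$ such that:
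\begin{itemize}
\item each set is a singleton, or has independence number less than $\alpha(D)$, or contains no $r$-mountain, or has no $(r,s)$-clique; and
\item in any ordering that lists these sets one after another, each clique of the backedge graph meets at most $24\gamma^2s^2$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is as in the first item. Nonempty subsets of small sets are small. Call an arc \emph{thick} if it is $r$-thick in $D$ and \emph{thin} otherwise, and let $L$ be the digraph of thin arcs. We refine the partition in four stages. Below, a \emph{clique} means a clique of the backedge graph.

First, list the strong components of $L$ so that all thin arcs between different components go forward. Backward arcs between components are thick, so a clique meets at most $s$ components.

Second, in each component $C$ find an absorbing set $S$ with $|S|\le\gamma$. Partition $C$ into the singletons $\{z\}$ and sets $X_z\subseteq N^-(z)$, for $z\in S$, and list these at most $2\gamma$ sets in any order.

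Third, divide each $X_z$ into \emph{layers} according to the distance from $z$ in $L$. These distances are finite, and they are at least $2$ because $X_z\subseteq N^-(z)$. List the layers by decreasing distance. A backward arc between layers whose distances differ by at least $2$ is thick. So a clique meets at most $s$ even layers and at most $s$ odd layers of $X_z$.

Fourth, let $Y$ be the layer at distance $i$, and find a dominating set of $Y$ of size at most $\gamma$. For each $w$ in this set, let $u,v,w$ be the last three vertices of a shortest path from $z$ to $w$ in $L$. Neither $u$ nor $v$ is in $Y$, and every arc from $u$ to $Y$ is thick, since $u$ is at distance $i-2$. Comparing a vertex of $N^+(w)\cap Y$ first with $v$ and then with $u$, we find that it belongs to one of
\[
N^o(v),\qquad N^+(w)\cap N^-(v),\qquad N^o(u),\qquad N^+(v)\cap N^-(u),\qquad N^+(u)\cap Y.
\]
The first and third sets have independence number less than $\alpha(D)$. The second and fourth contain no $r$-mountain, because $vw$ and $uv$ are thin. The fifth has no $(r,s)$-clique, since adding $u$ would give an $(r,s+1)$-clique of $D$. Counting also the singletons $\{w\}$, we obtain a partition of $Y$ into at most $6\gamma$ small sets.

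In total, a clique meets at most $s\cdot2\gamma\cdot2s\cdot6\gamma=24\gamma^2s^2$ sets. The dominating and absorbing sets are found by exhaustive search, so every stage takes polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algo}]
If $D$ contains a $2^k$-mountain, or if a search for a dominating or absorbing set of size at most $\gamma$ ever fails, we report that $\dw(D)>k$. This is correct by Lemmas \ref{lem:mountain} and \ref{lem:dom}.

Otherwise we order $D$ recursively. Each call receives a set $X$ and a triple $(a,r,s)$, with $1\le r<2^k$ and $1\le s\le r+1$, such that $\alpha(D[X])\le a$ and $X$ has no $(r,s)$-clique. The first call has $X=V(D)$ and the triple $(\alpha,2^k-1,2^k)$. If $|X|\le1$ there is nothing to do. If $|X|\ge2$, then $a\ge1$ and $s\ge2$, and we run the procedure of Lemma \ref{lem:step} on $D[X]$ with $s-1$ in place of $s$. Each resulting set with at least two vertices can be passed to a call with one of the triples
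\[
(a-1,r,s),\qquad (a,r-1,r),\qquad (a,r,s-1).
\]
The middle triple is not needed when $r=1$, since a set with no $1$-mountain is empty.

Each step decreases $a$, or decreases $(r,s)$ lexicographically, and leaves the other unchanged. There are at most $4^k$ pairs $(r,s)$, so the depth is at most $\alpha+4^k$. Each level multiplies the bound on the clique number by at most $24\gamma^24^k$, which gives $F(k,\alpha)$. The calls at any one depth concern disjoint sets, so the running time is polynomial.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $T$ be a tournament, and let $\lhd$ be any BST-ordering of $T$. Recall from \cite{GT} that $\tww(T,\lhd)\le g(\tww(T))$. We may assume that all bounding functions are nondecreasing.

\begin{proof}[Proof of Conjecture \ref{conj:main}]
Let $\prec_1$ be an ordering with $\omega(T^{\prec_1})=\dw(T)$. If $\dw(T)\le\tww(T)$, then Theorem \ref{thm:TZ} bounds $\tww(T,\prec_1)$ in terms of $\tww(T)$ alone, and we take $\prec_1$.

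Otherwise $\tww(T)<\dw(T)$. Now Theorem \ref{thm:TZ} gives a proper coloring of $T^{\prec_1}$ with $c$ colors, where $c$ is bounded in terms of $\dw(T)$ alone. Its color classes are transitive in $T$. Apply Theorem \ref{thm:colored} with $t=g(\tww(T))$. The resulting ordering satisfies
\[
\tww(T,\prec)\le t^*\big(g(\tww(T))\big)\qquad\text{and}\qquad \omega(T^\prec)\le h\big(g(\dw(T)),c\big),
\]
as required.
\end{proof}

For the algorithm we use two more known results. Given an ordered graph of bounded twin-width, a contraction sequence of bounded width can be computed in polynomial time \cite{TW4}. Given a graph of bounded clique number with a contraction sequence of bounded width, a proper coloring with boundedly many colors can be computed in polynomial time \cite{TW3}.

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Suppose that $\dw(T)\le k$. Run the algorithm of Theorem \ref{thm:algo} with $\alpha=1$ and parameters $1,\dots,k$ in turn, stopping at the first parameter $k'$ for which it returns an ordering $\prec_1$. With $k_1=F(k',1)$ we have $\omega(T^{\prec_1})\le k_1\le F(\dw(T),1)$. By exhaustive search, look for the least $r\le k_1$ such that $(T,\lhd)$ has no $r$-grid.

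If there is no such $r$, then $k_1<\phi(g(\tww(T)))$ by Theorem \ref{thm:grid}. Hence Theorem \ref{thm:TZ} bounds $\tww(T,\prec_1)$ in terms of $\tww(T)$, and we return $\prec_1$.

Otherwise let $t=\phi(r)$, so that $\tww(T)\le\tww(T,\lhd)\le t$. Since $r\le\phi(g(\tww(T)))$ and $r\le k_1$, the number $t$ is bounded both by a function of $\tww(T)$ and by a function of $\dw(T)$. By Theorem \ref{thm:TZ}, the twin-width of $(T^{\prec_1},\prec_1)$ is bounded in terms of $\dw(T)$. The two algorithms above then partition $T$ into $c$ transitive sets, with $c$ bounded in terms of $\dw(T)$. We return the ordering given by Theorem \ref{thm:colored}. In both cases the bounds of Conjecture \ref{conj:main} hold for a suitable $f$ independent of $k$.
\end{proof}

\section{Binary search trees}\label{sec:bst}

We end by showing that bags cannot in general be replaced by single vertices. In the example below, a pivot from either of two transitive sets scatters the other set at random.

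\begin{proof}[Proof of Theorem \ref{thm:bst}]
Let $m=4k$, let $n$ be large, and put $\ell=\lfloor n/(k3^m)\rfloor$. Take two transitive tournaments $A$ and $B$ on $n$ vertices each, and orient the arcs between them independently and uniformly at random. The resulting tournament $T$ has $\dw(T)\le2$, as we may list $A$ and then $B$. We claim that for some outcome the following holds.
\begin{enumerate}[label=(\Alph*)]
\item\label{en:ext} Let $I$ be an interval of $\ell$ vertices in one of $A,B$, let $S$ be a set of at most $m$ vertices in the other, and let $S'\subseteq S$. Then some $x\in I$ has $N^+(x)\cap S=S'$.
\end{enumerate}
Indeed, the probability that \ref{en:ext} fails is at most $2n(2n+1)^m(1-2^{-m})^\ell$, which tends to $0$.

Fix such a tournament and a BST-ordering $\prec$. We walk down the search tree for $m$ steps, choosing at each pivot either its in-side or its out-side. We maintain intervals $I_A\subseteq A$ and $I_B\subseteq B$, initially $A$ and $B$. The interval $I_A$ will lie on the chosen side of every previous pivot from $A$, and likewise for $I_B$. At a pivot from $A$, choose a side that contains at least a third of $I_A$, and replace $I_A$ by its intersection with that side. At a pivot from $B$, do the same with $I_B$. Both intervals always have at least $k\ell$ vertices. By \ref{en:ext}, some vertex of $I_A$ lies on the chosen side of all previous pivots, so the walk can always continue.

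Among the $4k$ pivots there are $v_1,\dots,v_k$, met in this order, that belong to the same set and at which the same side was chosen. By symmetry, assume that they belong to $A$ and that the out-side was chosen. Take disjoint intervals $I_1,\dots,I_k\subseteq I_B$ of size $\ell$ with $I_j\Rightarrow I_i$ for $i<j$. By \ref{en:ext}, there is $u_i\in I_i$ that sees $v_i$ and lies on the chosen side of every other pivot from $A$.

The vertex $u_i$ follows the walk until it reaches $v_i$, and is then placed before $v_i$. For $j>i$, the vertex $u_j$ also reaches $v_i$, and is placed after it. Hence $u_1\prec\dots\prec u_k$, while $u_j$ sees $u_i$ whenever $i<j$. These vertices form a clique of size $k$ in $T^\prec$.
\end{proof}

\end{document}
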